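# The Conformal Limit of Periodic Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the analogue of Gaiotto's conformal limit conjecture for singular monopoles on $\mathbb C\times S^1$ with an arbitrary simple gauge group. The holonomy at infinity is assumed regular semisimple, and the Dirac singularities lie over distinct points of the circle. Let the period $T$ tend to infinity, with twistor parameter $\hbar/T$. Then the difference connection attached to any point of the multiplicative Hitchin section converges to a $(G,\hbar)$-oper, with error $O(T^{-2})$. The resulting map from the Hitchin section to the space of opers is a polynomial isomorphism.

## 1. Introduction: From Hitchin sections to opers

### 1.1. The conformal limit

A four-dimensional $\mathcal N=2$ gauge theory compactified on a circle has a hyperkähler moduli space of vacua. In one complex structure this space is an integrable system with a canonical section. Gaiotto [G] proposed to send the radius and the twistor parameter to zero with fixed ratio $\hbar$. He conjectured that the section then converges to the complex submanifold associated with the $\Omega$-deformed theory. For Hitchin systems this submanifold should be the space of opers.

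For Hitchin systems on compact curves the conjecture was proved by Dumitrescu, Fredrickson, Kydonakis, Mazzeo, Mulase and Neitzke [DFK+]. Conformal limits were later constructed for other Białynicki-Birula strata [CW], for parabolic Higgs bundles [CFW], and for Nakajima quiver varieties [CD].

### 1.2. Periodic monopoles and difference connections

For superconformal ADE quiver theories, the moduli space of vacua consists of monopoles on $\mathbb C\times S^1$ with Dirac singularities [CK, NP]. The complexified holonomy around $S^1$ turns such a monopole into a *multiplicative Higgs bundle* [CH]. For unitary groups, Mochizuki [M] showed that a nonzero twistor parameter turns it into a *difference connection*. The step is proportional to the product of the twistor parameter and the period.

Elliott and Pestun [EP] identified the rotated moduli space with a space of difference connections in the limit of large period. They also used the Steinberg cross-section to define the multiplicative Hitchin section and the corresponding opers. Difference opers generalize Baxter's $TQ$-equation [FKSZ] and are expected to describe the $\Omega$-deformed quiver theory [NPS, EP].

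In this setting Gaiotto's proposal says that *the conformal limit exists on the multiplicative Hitchin section and identifies it with the space of difference opers.* To our knowledge this has not been proved for any group. For unitary groups the Nahm transform relates periodic monopoles to Hitchin systems [CK]. We do not use it, and our argument includes the exceptional groups.

### 1.3. Goals of this paper

**1.3.1. The result.** Let $G$ be any simple adjoint group. A point of the Hitchin section is given by singular points $a_j$ and polynomials $P_i$. We place the Dirac singularities at $(a_j,Tt_j)\in\mathbb C\times\mathbb R/T\mathbb Z$. Theorem 7.2 says that the monopole exists for large $T$, and that its $\hbar$-difference connection converges to the oper with data
$$\tilde a_j=a_j-\hbar t_j,\qquad \tilde P_i=P_i+\hbar\cdot(\text{terms of lower weight}).$$
Every oper with these singularities and the given leading coefficients is obtained exactly once.

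We assume that the $t_j$ are distinct, as in [CH], and that the holonomy has a regular semisimple limit at infinity. Asymptotically free theories are not treated.

**1.3.2. The method.** As in [DFK+, CW], we rescale and perturb around a fixed point of a circle action. Here the fixed point is an axially symmetric monopole, which first has to be constructed. The stability condition needed for this comes from the generic relative position of the oper flag and an invariant flag.

Undoing the rescaling multiplies the coefficients of the connection by high powers of $T$. The circle symmetry forces all divergent terms to vanish, and only holomorphic terms survive. An algebraic argument then identifies the limit as an oper.

**1.3.3. Structure of the paper.** Section 2 contains the algebra of opers, and Section 3 introduces the monopoles. The axially symmetric monopole is constructed in Section 4 and deformed in Section 5. Section 6 treats the associated difference connections. The limit is taken in Section 7.

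## 2. $(G,\hbar)$-opers

### 2.1. Notation and fixed data

Let $G\subset GL(\mathfrak g)$ be a complex simple group of adjoint type and rank $r$. We use the standard notation $H$, $B_\pm$, $N_\pm$, $W$, $w_0$, $\alpha_i$, $\check\alpha_i$, $\omega_i$, $\check\omega_i$, $e_i$, $f_i$. The real span of the coroots is $\mathfrak h_{\mathbb R}$. We write $V_\omega$ for the irreducible representation of the universal cover of $G$ with highest weight $\omega$, and $v_\eta$ for a vector of weight $\eta\in W\omega$.

Let $\dot{\mathsf s}_i$ be a lift of the simple reflection $\mathsf s_i$ to the $i$-th rank one subgroup. Put
$$c=\mathsf s_1\cdots\mathsf s_r,\qquad \beta_i=\omega_i-c\,\omega_i .$$
The $\beta_i$ are the positive roots that $c^{-1}$ makes negative. The *Steinberg cross-section* is
$$S(p)=\prod_{i=1}^r e^{p_ie_i}\dot{\mathsf s}_i=\Big(\prod_{i=1}^r e^{p_ie_{\beta_i}}\Big)\dot c,\qquad p\in\mathbb C^r .$$
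By [St], the fundamental characters of its lift to the universal cover are global coordinates on $\mathbb C^r$.

We fix the following data:

- nonzero dominant coweights $\lambda_1,\dots,\lambda_m$, $m\ge1$, whose sum $\lambda=\sum_iN_i\check\alpha_i$ lies in the coroot lattice (then all $N_i>0$);
- numbers $0=t_0<t_1<\dots<t_m<t_{m+1}=1$;
- a regular element $Z\in H$, together with $p\in\mathbb C^r$ and $u_0\in G$ such that $u_0S(p)u_0^{-1}=Z$.

Define $\nu$ by $\nu-c^{-1}\nu=\lambda$, or equivalently by $\langle\nu,\beta_i\rangle=N_i$. It is a coweight, because the $\beta_i$ form a basis of the root lattice. Put $\nu_j=\nu-\lambda_1-\dots-\lambda_j$, so that $\nu_0=\nu$ and $\nu_m=c^{-1}\nu$.

### 2.2. Opers and the Hitchin section

Let $\mathbb B$ be the affine space of tuples $x=(a_j,P_{i,n})$. Set
$$P_i(z)=p_iz^{N_i}+\sum_{n=1}^{N_i}P_{i,n}z^{N_i-n},\qquad A_x(z)=S(P(z))\prod_{j=1}^m(z-a_j)^{-\lambda_j}.$$
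Let $\mathbb C^\times$ act on $\mathbb B$ with weight $1$ on $a_j$ and weight $n$ on $P_{i,n}$. The definition of $\nu$ gives
$$A_{R\cdot x}(Rz)=R^\nu A_x(z)R^{-\nu}.\tag{2.1}$$
In particular, $z^{-\nu}A_x(z)z^\nu=A_{z^{-1}\cdot x}(1)$ tends to $S(p)$ as $z\to\infty$.

**Definition 2.1.** A *framed $(G,\hbar)$-connection* consists of a $G$-bundle $\mathcal E$ on $\mathbb P^1$, a trivialization of $\mathcal E_\infty$, and a meromorphic isomorphism $\mathcal E_z\to\mathcal E_{z+\hbar}$ regular at $\infty$.

A *presentation* of it is a pair $(\Gamma,A)$. Here $A\in G(z)$ is the connection matrix in a frame over $\mathbb C$. The element $\Gamma\in G[z^{\pm1}]$ is the transition to a frame over $\mathbb P^1\setminus0$ that extends the framing.

A family *converges* if it has presentations in which $\Gamma$, the numerator of $A$ and its monic denominator have bounded degrees and convergent coefficients.

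**Definition 2.2.** The *$(G,\hbar)$-oper* $\mathrm{Op}_\hbar(x)$ is the connection with presentation $(z^{-\nu},A_x)$. For fixed $a_j$, the multiplicative Higgs bundles $\mathrm{Op}_0(x)$ form the *Hitchin section*.

Up to conventions and the choice of extension to $\infty$, these are the objects of [EP]. They satisfy the oper condition $A_x\in B_+(z)cB_+(z)$ of [FKSZ] and are written in the canonical form of [SS].

*Example 2.3.* Let $G=PGL(2)$, $m=2N$, $\lambda_j=\check\omega$ and $\Lambda=\prod_j(z-a_j)$. Then $A_x=\begin{pmatrix}P&-\Lambda\\1&0\end{pmatrix}$, and the oper is Baxter's equation
$$Q(z+\hbar)+\Lambda(z)Q(z-\hbar)=P(z)Q(z).$$

*Remark 2.4.* For $\hbar\ne0$, two opers that are limits of the same family are isomorphic. Indeed, in the frames at $\infty$ the isomorphism between the two presentations is a polynomial $1+O(z^{-1})$ in $z^{-1}$ of bounded degree. Diagonalize both connections formally at $\infty$. The isomorphism becomes diagonal, and its coefficients are determined recursively by a difference equation. They therefore converge.

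### 2.3. Canonical form

For a coweight $\nu'$ put
$$U_{\nu'}=\{g\in G[z]: z^{-\nu'}g(z)z^{\nu'}\to1\text{ as }z\to\infty\}.$$
This is a unipotent group. Its Lie algebra has the basis $z^ne_\gamma$, where $\gamma$ is a root and $0\le n<\langle\nu',\gamma\rangle$. The group $U_\nu$ consists of the framed automorphisms of the oper bundle.

Let $\mathcal C$ be the set of pairs $(a,A)\in\mathbb C^m\times G(z)$ satisfying two conditions:

**(C1)** $z^{-\nu}A(z)z^\nu\to S(p)$ as $z\to\infty$.

**(C2)** For every dominant $\omega$ in the root lattice, $\prod_j(z-a_j)^{\langle\lambda_j,\omega\rangle}A(z)$ acts on $V_\omega$ by a polynomial matrix.

We let $\mathbb C^\times$ act with weight $1$ on $\hbar$ and $a$, by $A(z)\mapsto R^\nu A(z/R)R^{-\nu}$ on $A$, and by the same formula on $U_\nu$.

**Proposition 2.5.** *The map*
$$\Theta:\mathbb C\times U_\nu\times\mathbb B\to\mathbb C\times\mathcal C,\qquad(\hbar,g,x)\mapsto\big(\hbar,\,a,\,g(z+\hbar)A_x(z)g(z)^{-1}\big)$$
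*is an equivariant bijection. Its inverse is polynomial in $\hbar$, $a$ and the Laurent coefficients of $A$ at $\infty$.*

*Proof.* We first parametrize $\mathcal C$. Put
$$S_0(z)=S(p_1z^{N_1},\dots,p_rz^{N_r})=z^\nu S(p)z^{-\nu_m}\in G[z].$$
Condition (C1) says that $S_0^{-1}A=z^{\nu_m}(1+O(z^{-1}))z^{-\nu}$. Hence there is a Gauss decomposition $S_0^{-1}A=n_-d\,n_+$ in which
$$z^{-\nu_m}n_-z^{\nu_m}\to1,\qquad z^\lambda d\to1,\qquad z^{-\nu}n_+z^\nu\to1 .$$

Apply (C2) to the highest matrix coefficient. It shows that $\omega(d)\prod_j(z-a_j)^{\langle\lambda_j,\omega\rangle}$ is a polynomial tending to $1$. Thus $d=\prod_j(z-a_j)^{-\lambda_j}$.

Now (C2) shows that $n_-v_\omega$ is polynomial. For regular $\omega$ the orbit map $N_-\to V_\omega$ is a closed embedding, so $n_-\in N_-[z]$. The dual argument gives $n_+\in N_+[z]$. Conversely, all such products satisfy (C1) and (C2). Therefore
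$$\mathcal C\cong\mathbb C^m\times(U_{\nu_m}\cap N_-[z])\times(U_\nu\cap N_+[z]).$$
This is an affine space with positive weights. Its coordinates are polynomials in $a$ and the Laurent coefficients of $A$.

The element $c$ maps the set of negative roots to the same set with each $-\beta_i$ replaced by $\beta_i$. It follows that
$$\dim\mathcal C=m+\sum_{\gamma<0}\langle\nu,c\gamma\rangle_++\sum_{\gamma>0}\langle\nu,\gamma\rangle_+=m+\sum_iN_i+\dim U_\nu .$$
So $\Theta$ is an equivariant morphism between positively graded affine spaces of equal dimension. As in [GG], it is an isomorphism once its differential at the origin is injective.

Let $(\chi,\dot P)$, with $\chi\in\operatorname{Lie}U_\nu$, lie in the kernel. Put $\hat\chi=z^{-\nu}\chi z^\nu$. Then
$$\hat\chi S(p)-S(p)\hat\chi+dS_p\big((z^{-N_i}\dot P_i)_i\big)=0 .$$
Applying the differentials of the fundamental characters gives $\dot P=0$. Then $\hat\chi$ is nilpotent and commutes with the regular semisimple element $S(p)$, so it vanishes. ∎

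In particular, opers with the same $a$ and different $P$ are not isomorphic.

### 2.4. Relative position and stability

Let $\eta\in W\omega_i$. Then $u_0^{-1}v_\eta$ is an eigenvector of $S(p)$. Let $o_j(\eta)$ be the minimum of $\langle\nu_j,\eta'\rangle$ over the weights $\eta'$ occurring in this vector. Put
$$\deg\eta=\sum_{j=0}^m(t_{j+1}-t_j)\,o_j(\eta).$$

**Definition 2.6.** A weight $\kappa\in\mathfrak h_{\mathbb R}$ is *stable* if $\deg\eta<\langle\kappa,\eta\rangle$ for all $i$ and all $\eta\in W\omega_i$.

The next lemma is the constant case of the theorem of [FKSZ] on the relative position of the two flags of a Miura oper.

**Lemma 2.7.** *Every Borel subgroup containing $S(p)$ is opposite to $B_+$.*

*Proof.* Write the subgroup as $b\,\mathsf wB_+\mathsf w^{-1}b^{-1}$ with $b\in B_+$ and $\mathsf w\in W$. Then $\mathsf wB_+\mathsf w^{-1}$ meets $B_+cB_+$, and hence so does $N_-\cap\mathsf wN_+\mathsf w^{-1}$. The elements of $N_-\cap B_+cB_+$ are the products $\prod_ie^{y_if_i}$ with all $y_i\neq0$. Thus $\mathsf wN_+\mathsf w^{-1}$ contains every negative simple root subgroup, and $\mathsf w=w_0$. ∎

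**Proposition 2.8.** *The weight $\kappa=0$ is stable.*

*Proof.* Write $\omega_{i^*}=-w_0\omega_i$. Take $\eta\in W\omega_{i^*}$ and regard $\varphi=u_0^{-1}v_\eta$ as a functional on $V_{\omega_i}$. Lemma 2.7 gives $\varphi(v_{\omega_i})\ne0$. Since $\varphi$ is an eigenvector, $\varphi(S(p)^{-n}v_{\omega_i})\ne0$ for all $n$.

Let $\mathsf h$ be the Coxeter number. By [YZ, §1], applied to $c^{-1}$, there are integers $n_i$ with
$$\omega_i>c^{-1}\omega_i>\dots>c^{-n_i}\omega_i=-\omega_{i^*},\qquad n_i+n_{i^*}=\mathsf h .$$
Put $\delta_n=c^{-n}\omega_i-c^{-n-1}\omega_i$. In the dominance order, $\delta_n>0$ for $0\le n<n_i$ and $\delta_n<0$ for $n_i\le n<\mathsf h$.

For $0\le n<n_i$ we have $\langle\check\beta_k,c^{-n}\omega_i\rangle=\langle\check\omega_k,\delta_n\rangle\ge0$. So every $e_{\beta_k}$ kills $v_{c^{-n}\omega_i}$. By induction, $S(p)^{-n}v_{\omega_i}$ has weight $c^{-n}\omega_i$ for $0\le n\le n_i$. Hence
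$$o_j(\eta)\le-\max_{0\le n\le n_i}F(n),\qquad F(n)=\langle\nu_j,c^{-n}\omega_i\rangle .$$

The function $F$ is $\mathsf h$-periodic. It has mean zero, because $c$ fixes no nonzero vector. With $\lambda'=\lambda_1+\dots+\lambda_j$ we have
$$F(n+1)-2F(n)+F(n-1)=-\langle\lambda-\lambda',\delta_n\rangle-\langle\lambda',\delta_{n-1}\rangle .$$
So $F$ is convex on $[n_i,\mathsf h]$, and its global maximum is attained in $[0,n_i]$. This gives $o_j(\eta)\le0$.

For $j=0$ we have $F(0)-F(-1)=N_i>0$. Then $F$ is not constant, so $o_0(\eta)<0$. Thus $\deg\eta<0$. ∎

The stable weights therefore form an open convex neighborhood of $0$. From now on we fix a stable $\kappa$. It will be the parabolic weight of our monopoles at infinity.

## 3. Periodic monopoles

### 3.1. The Bogomolny equation

Let $*$ be the Hermitian adjoint for a compact form of $G$, chosen so that it fixes $\mathfrak h_{\mathbb R}$. A *metric* on a $G$-bundle is locally a map $h$ to the symmetric space $\mathcal P=\{g^*g\}$. It defines norms $|v|_h^2=v^*hv$ in all representations. Any two metrics are related by $h=ke^s$ with $s$ self-adjoint, and
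$$\operatorname{dist}(h,k)=|s|=(\operatorname{tr}s^2)^{1/2}.$$

On $\mathbb C\times\mathbb R\ni(w,t)$ consider bundles whose transition functions are holomorphic in $w$ and independent of $t$. A metric defines the operators
$$D_{\bar w}=\partial_{\bar w},\quad D_t=\partial_t,\quad D_w=\partial_w+h^{-1}\partial_wh,\quad D_t'=\partial_t+h^{-1}\partial_th .$$
They give a unitary connection $\nabla$ with $\nabla_t=\frac12(D_t+D_t')$, and a self-adjoint Higgs field $\Phi=\frac12(D'_t-D_t)$. The Bogomolny equation for this pair is
$$E(h):=4\partial_{\bar w}(h^{-1}\partial_wh)+\partial_t(h^{-1}\partial_th)=0 .$$
It is the Hermitian Yang–Mills equation in the variables $(w,t+it')$ for metrics independent of $t'$.

The linearization at a solution $h$, written in terms of $J=h^{-1}\dot h$, is
$$\mathcal L_h=4D_{\bar w}D_w+D_tD_t' .$$
It commutes with the $h$-adjoint. Put $\Delta=4\partial_w\partial_{\bar w}+\partial_t^2$. For self-adjoint $J$,
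$$\tfrac12\Delta|J|^2=\operatorname{tr}(J\mathcal L_hJ)+4|D_{\bar w}J|^2+|D_tJ|^2 .\tag{3.1}$$

We will use four standard facts.

**(F1)** Let $h=ke^s$ and $\Upsilon(y)=(1-e^{-y})/y$. With the operators of $k$,
$$\tfrac12\Delta|s|^2=\operatorname{tr}s\big(E(h)-E(k)\big)+4\big(\Upsilon(\operatorname{ad}s)D_ws,D_ws\big)+\big(\Upsilon(\operatorname{ad}s)D'_ts,D'_ts\big).$$
This follows from $e^{-s}De^s=\Upsilon(\operatorname{ad}s)Ds$; compare [Si]. The operator $\Upsilon(\operatorname{ad}s)$ is positive and fixes $s$. Hence, in the weak sense,
$$\Delta\operatorname{dist}(h,k)\ge-|E(h)|-|E(k)| .$$
The same computation applies to Hermitian Yang–Mills metrics on $\mathbb C^2$.

**(F2)** On a compact Kähler manifold with nonempty boundary, the Dirichlet problem for Hermitian Yang–Mills metrics has a unique solution [D]. The solution is the limit of a heat flow, which preserves the $G$-structure. By uniqueness it inherits all symmetries of the data. Taking the product with a circle, we can therefore solve the Dirichlet problem for $E(h)=0$.

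**(F3)** Solutions at bounded distance from a fixed smooth metric satisfy uniform interior estimates for all derivatives [BS], [JW, Appendix C].

**(F4)** On $\mathbb C\times S^1$ minus finitely many points, a bounded subharmonic function is constant.

### 3.2. Monopoles attached to the Hitchin section

We define a bundle $\mathcal F_{x,T}$ on $\mathbb C\times\mathbb R/T\mathbb Z$ minus the points $(a_j,Tt_j)$. On the slab $Tt_j<t<Tt_{j+1}$ it is trivial, with fiber coordinate $v_j$. The slabs are glued by
$$v_j=(w-a_j)^{-\lambda_j}v_{j-1}\quad\text{across }t=Tt_j,\qquad v_0=S(P(w))\,v_m\quad\text{across }t=T .$$
The holonomy of $D_t$ around the circle is $A_x(w)$.

Let $r_j$ be the distance to the $j$-th singular point. The *Dirac model* near that point is the solution $(r_j-t+Tt_j)^{-\lambda_j}$ in the frame $v_{j-1}$. In the frame $v_j$ it equals $(r_j+t-Tt_j)^{\lambda_j}$.

Since $Z$ is regular, there are holomorphic germs $u(x)\in G$ and $\sigma(x)\in\mathfrak h$ at $0\in\mathbb B$ such that
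$$A_x(1)=u(x)^{-1}e^{\sigma(x)}u(x),\qquad u(0)=u_0 .$$
For large $|w|$ write $\sigma=\sigma(w^{-1}\cdot x)$, and put
$$v_\infty=u(w^{-1}\cdot x)\,w^{-\nu}v_0,\qquad v_{\rm un}=e^{t\sigma/T}\,|w/T|^{\kappa}\,v_\infty .$$
The frame $v_{\rm un}$ is periodic in $t$. The *model at infinity* $k_\infty$ is the metric for which this frame is unitary. For $T=1$ its operators in the frame $v_{\rm un}$ are
$$D_{\bar w}=\partial_{\bar w}-\frac{\kappa}{2\bar w},\quad D_w=\partial_w+\frac\kappa{2w},\quad D_t=\partial_t-\sigma,\quad D_t'=\partial_t+\sigma^* .\tag{3.2}$$
In particular, $E(k_\infty)=0$.

**Definition 3.1.** A *monopole metric* on $\mathcal F_{x,T}$ is a solution of $E(h)=0$ that stays at bounded distance from the models near the singular points and near infinity.

**Lemma 3.2.** *All monopole metrics on $\mathcal F_{x,T}$ define the same $\nabla$ and $\Phi$.*

*Proof.* Let $h$ and $he^s$ be two of them. By (F1) and (F4), $|s|$ is constant and $D_ws=D'_ts=0$. ∎

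For $R\in\mathbb C^\times$ consider the map
$$(w,t,v_j)\mapsto(Rw,\,|R|t,\,R^{\nu_j}v_j).\tag{3.3}$$
By (2.1), it identifies $\mathcal F_{x,T}$ with $\mathcal F_{R\cdot x,|R|T}$. It preserves $v_{\rm un}$ and takes monopole metrics to monopole metrics. So large period with fixed $x$ is equivalent to period one with small $x$. Until Section 7 we take $T=1$, and we call the region $|w|\ge1$ the *end*.

### 3.3. Dirac singularities

We use Kronheimer's lift [K]. Near the $j$-th singular point put
$$w-a_j=2\zeta_1\zeta_2,\qquad t-t_j=|\zeta_1|^2-|\zeta_2|^2,\qquad r_j=|\zeta|^2 .$$
The frame $\hat v=\zeta_2^{-\lambda_j}v_{j-1}=(2\zeta_1)^{\lambda_j}v_j$ trivializes the pullback bundle on a punctured ball in $\mathbb C^2$. Let $\hat h$ be the matrix of $h$ in this frame. The Dirac model becomes constant, and the chain rule gives
$$r_jE(h)=\sum_{n=1,2}\partial_{\bar\zeta_n}\big(\hat h^{-1}\partial_{\zeta_n}\hat h\big),\qquad 2r_j\Phi=\lambda_j+\hat h^{-1}(\zeta_1\partial_{\zeta_1}-\zeta_2\partial_{\zeta_2})\hat h .\tag{3.4}$$

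**Lemma 3.3.** *For a monopole metric, $\hat h$ extends smoothly to $\zeta=0$.*

*Proof.* Solve the Dirichlet problem on the full ball with the boundary values of $\hat h$. The distance from this solution to $\hat h$ is bounded, is subharmonic away from $0$, and vanishes on the boundary. It is therefore zero. ∎

## 4. The axially symmetric monopole

In this section $x=0$. The maps (3.3) with $|R|=1$ act on $\mathcal F_{0,1}$ by rotations. Choose a rotation invariant metric $k$ that equals the Dirac models near the singular points and equals $k_\infty$ on the end.

The frame $v_\infty=u_0w^{-\nu_j}v_j$ is rotation invariant and is defined on all of $\mathbb C^\times\times\mathbb R$. In this frame every metric satisfies $h(t+1)=Z^*h(t)Z$. The model $k_\infty$ is a solution for all $w\ne0$.

For a rotation invariant metric, $E(h)=0$ is the harmonic map equation for $h:\mathbb C^\times\times\mathbb R\to\mathcal P$. We are thus looking for a harmonic map with prescribed singularities along an axis, in the spirit of [W]. As in [Si], stability will prevent approximate solutions from escaping to infinity.

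### 4.1. Busemann functions

Let $\operatorname{av}_\rho$ denote the average over the torus $|w|=\rho$. For a point $\xi$ of the visual boundary of $\mathcal P$, let $b_\xi$ be its Busemann function.

**Lemma 4.1.** *If $Z$ fixes $\xi$, then $\operatorname{av}_\rho\big(b_\xi(k)-b_\xi(k_\infty)\big)\to+\infty$ as $\rho\to0$.*

*Proof.* The stabilizer of $\xi$ is a parabolic subgroup containing the regular element $Z$. It therefore contains $H$, and hence some $\mathsf wB_+\mathsf w^{-1}$. By the Iwasawa decomposition,
$$b_\xi(h)=\sum_i\epsilon_i\log|v_{\mathsf w\omega_i}|_h+\text{const},$$
where the $\epsilon_i\ge0$ are not all zero.

In the frame $v_j$, the vector $v_\eta$ has coordinates $w^{\nu_j}u_0^{-1}v_\eta$. On the $j$-th slab with $|w|\le1$, the matrix of $k$ in this frame is at distance $O\big(1+\sum_n\big|\log|t-t_n|\big|\big)$ from the identity. This bound is integrable in $t$. Hence
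$$\operatorname{av}_\rho\big(\log|v_\eta|_k-\log|v_\eta|_{k_\infty}\big)=\big(\deg\eta-\langle\kappa,\eta\rangle\big)\log\rho+O(1).$$
The coefficient of $\log\rho$ is negative by stability. ∎

### 4.2. Existence

**Theorem 4.2.** *The bundle $\mathcal F_{0,1}$ has a rotation invariant monopole metric $h_\circ=ke^{s_\circ}$.*

*Proof.* Let $\Omega_n=\{|w|\le n,\ r_j\ge1/n\text{ for all }j\}$. Let $h_n$ solve the Dirichlet problem on $\Omega_n$ with the boundary values of $k$. It is rotation invariant.

Extend $d_n=\operatorname{dist}(h_n,k)$ by zero. By (F1), $\Delta d_n\ge-|E(k)|$. Thus $d_n+C|w|^2$ is subharmonic for a constant $C$ independent of $n$. Moreover, the maximum $\|d_n\|$ is attained in $|w|\le1$. By (F3) it suffices to bound $\|d_n\|$, so suppose that $\|d_n\|\to\infty$ along a subsequence.

*Step 1: the maps $h_n$ converge to a boundary point fixed by $Z$.* Apply the mean value inequality on balls in $\mathbb C\times\mathbb R$ centered at a maximum of $d_n$. It gives $d_n/\|d_n\|\to1$ in $L^1_{\rm loc}$.

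On compact subsets of $\mathbb C^\times\times\mathbb R$ we have $\operatorname{dist}(h_n,1)=d_n+O(1)$. Since $h_n$ is harmonic and $\mathcal P$ has nonpositive curvature, $\Delta\operatorname{dist}(h_n,1)^2\ge2|dh_n|^2$. For a test function $\varphi\geq0$, the identity $\int\Delta\varphi=0$ then gives
$$2\int\varphi\,|dh_n|^2\le\int\Delta\varphi\cdot\operatorname{dist}(h_n,1)^2=o(\|d_n\|^2).$$
By Bochner's formula $|dh_n|^2$ is subharmonic, so $|dh_n|=o(\|d_n\|)$ locally uniformly.

The values of $h_n$ at any two points are therefore at distance $o(\|d_n\|)$ from each other, while their distances from $1$ are asymptotic to $\|d_n\|$. Along a subsequence they all converge to one boundary point $\xi$. The relation $h_n(t+1)=Z^*h_n(t)Z$ shows that $Z$ fixes $\xi$.

*Step 2: this contradicts stability.* The function $d_n^\infty=\operatorname{dist}(h_n,k_\infty)$ is subharmonic for $1/n<|w|<n$ and equals $d_n$ on the end. Its average is nonnegative, convex in $\log\rho$, and zero at $\rho=n$. So this average is nonincreasing.

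The average of $d_n+C|w|^2$ is nondecreasing. For $1/n<\rho<1$ we obtain
$$\operatorname{av}_\rho d_n\le\operatorname{av}_1d_n+C=\operatorname{av}_1d_n^\infty+C\le\operatorname{av}_\rho d_n^\infty+C .$$
On each torus, $d_n-d_n^\infty$ converges boundedly to $b_\xi(k)-b_\xi(k_\infty)$. The average of the limit is thus at most $C$ for every $\rho<1$, contrary to Lemma 4.1. ∎

### 4.3. Behavior at infinity

Let $s$ be a section of the adjoint bundle on the end, written in the frame $v_{\rm un}$. Let $s^0(w)$ be the $t$-average of its $\mathfrak h$-component, and put $s^\perp=s-s^0$.

The normal operator $D_t=\partial_t-\operatorname{ad}\sigma(0)$ on the circle has only the constants in $\mathfrak h$ as its kernel, because $Z$ is regular. Hence
$$\int_0^1|D_ts|^2dt\ge c_0\int_0^1|s^\perp|^2dt\tag{4.1}$$
for some $c_0>0$.

We also need a comparison principle. For a bounded function $Q$ on the end and $4\epsilon^2<c_1$,
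$$\Delta Q\ge c_1Q-Ce^{-2\epsilon|w|}\quad\Longrightarrow\quad Q\le C'e^{-2\epsilon|w|}.\tag{4.2}$$
To see this, use the barrier $C'e^{-2\epsilon|w|}+\delta\log|w|$ and let $\delta\to0$.

**Proposition 4.3.** *The sections $s_\circ^\perp$ and $ds_\circ^0$, together with all their derivatives, decay exponentially at a common rate.*

*Proof.* Write $s=s_\circ$. All derivatives of $s$ are bounded on the end, by (F3).

By (3.2), the equation for $s$ on the end is invariant under translations in $t$ and under $\operatorname{Ad}e^{iy}$ for $y\in\mathfrak h_{\mathbb R}$. These symmetries give bounded self-adjoint solutions of $\mathcal L_{h_\circ}J=0$, namely
$$J=\Upsilon(\operatorname{ad}s)\,\dot s,\qquad\dot s=\partial_ts\ \text{ or }\ \dot s=[iy,s].$$

The symmetries also preserve $\int_0^1\log(v_{\omega_i}^*e^sv_{\omega_i})\,dt$. Differentiating this integral gives
$$0=\int_0^1\frac{(Jv_{\omega_i},v_{\omega_i})_{h_\circ}}{|v_{\omega_i}|_{h_\circ}^2}\,dt=\omega_i(J^0)+O\Big(\int_0^1|J^\perp|\,dt\Big).$$
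So $J^\perp$ controls $J^0$. The norms of $h_\circ$ and $k_\infty$ are equivalent. Thus (3.1) and (4.1) show that $Q=\int_0^1|J|_{h_\circ}^2dt$ satisfies $\Delta Q\ge c_1Q$ for some $c_1>0$.

By (4.2), $\partial_ts$ and all $[y,s]$ decay exponentially in $L^2$ of the circle. Hence so does $s^\perp$. Interpolation gives the same for all derivatives.

The equation has the form $0=\Delta s^0+O(|s^\perp|_{C^2})$, so $\Delta s^0$ and its derivatives decay exponentially. Since $s^0$ is radial and bounded, the same holds for $ds^0$. ∎

## 5. Deformations of the monopole

### 5.1. The linearized equation

Fix an integer $\ell$. Fix also $\epsilon>0$, smaller than the rate in Proposition 4.3, with $4\epsilon^2<c_0$. We use uniform Hölder norms. They are computed in the frame $v_{\rm un}$ on the end, and in the frame $\hat v$ and the variables $\zeta$ near the singular points.

We define two Banach spaces of sections of the adjoint bundle.

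- $Y$ consists of the locally $C^{\ell,1/2}$ sections $f$ for which $r_jf$ near the singular points, and $e^{\epsilon|w|}f$ on the end, have finite $C^{\ell,1/2}$ norm.
- $X$ consists of the sections $s$ of finite $C^{\ell+2,1/2}$ norm for which, on the end, $e^{\epsilon|w|}s^\perp\in C^{\ell+2,1/2}$ and $e^{\epsilon|w|}\Delta s^0\in C^{\ell,1/2}$.

Lemma 3.3 and Proposition 4.3 give $s_\circ\in X$. They also show that $\mathcal L=\mathcal L_{h_\circ}$ maps $X$ to $Y$. On the end, $\mathcal L-\mathcal L_{k_\infty}$ is a first order operator with exponentially decaying coefficients.

**Lemma 5.1.** *A bounded solution of $\mathcal Ls=0$ on the complement of the singular points is zero.*

*Proof.* We may assume that $s$ is self-adjoint. Then (3.1) and (F4) give $D_{\bar w}s=D_ts=0$.

In the frame $v_\infty$, the section $s$ is a holomorphic function of $w$ commuting with $Z$. So it takes values in $\mathfrak h$. Its eigenvalues are real, so it is a constant $y\in\mathfrak h_{\mathbb R}$. Self-adjointness says that $y$ commutes with $h_\circ$.

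Suppose $y\ne0$. The endpoints $\xi_\pm$ of the geodesic $e^{\mathbb Ry}$ are fixed by $Z$. The function $b_{\xi_+}+b_{\xi_-}$ is constant on the union of the geodesics with these endpoints. That union contains the values of both $h_\circ$ and $k_\infty$. Since $\operatorname{dist}(h_\circ,k)$ is bounded, this contradicts Lemma 4.1. ∎

**Proposition 5.2.** *The operator $\mathcal L:X\to Y$ is an isomorphism.*

*Proof.* It is injective by Lemma 5.1. Let $f\in Y$ be self-adjoint, and solve $\mathcal Ls_n=f$ on $\Omega_n$ with zero boundary values.

By (3.1), $\Delta|s_n|\ge-|f|$. For a suitable $C$, the function $|s_n|+Cr_j$ is subharmonic near the singular points, and $|s_n|+Ce^{-\epsilon|w|}$ is subharmonic for large $|w|$. Hence $\sup|s_n|$ exceeds the maximum over a fixed compact set, disjoint from the singular points, by at most a constant.

If $\sup|s_n|$ were unbounded, a subsequence of $s_n/\sup|s_n|$ would converge to a nonzero bounded solution of $\mathcal Ls=0$. Lemma 5.1 excludes this. So a subsequence of $s_n$ converges to a bounded solution of $\mathcal Ls=f$.

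In the variables $\zeta$, the operator $r_j\mathcal L$ is of Laplace type with smooth coefficients, by (3.4). The isolated singularity of $s$ is therefore removable. Schauder estimates show that $s$ has finite $C^{\ell+2,1/2}$ norm.

On the end we now have $e^{\epsilon|w|}\mathcal L_{k_\infty}s\in C^{\ell,1/2}$. The operator $\mathcal L_{k_\infty}$ respects the splitting $s=s^0+s^\perp$ and acts on $s^0$ by $\Delta$. This gives the required bound for $\Delta s^0$.

Finally, put $Q=\int_0^1|s^\perp|^2dt$. Apply (3.1) and (4.1) to the $k_\infty$-Hermitian and anti-Hermitian parts of $s^\perp$. We get $\Delta Q\ge c_0Q-Ce^{-2\epsilon|w|}$. By (4.2) and local elliptic estimates, $s\in X$. ∎

### 5.2. Smooth dependence on parameters

For small $x$ choose metrics $k_x$ on $\mathcal F_{x,1}$ that depend smoothly on $x$, with $k_0=k$. We require them to equal the models near the singular points and on the end.

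Choose diffeomorphisms of $\mathbb C\times S^1$, smooth in $x$, that translate by $a_j$ near $(0,t_j)$ and are the identity on the end. Lift them to unitary identifications of $(\mathcal F_{0,1},k)$ with $(\mathcal F_{x,1},k_x)$ that preserve the frames $\hat v$ and $v_{\rm un}$. Such lifts are given by radial parallel transport in $x$, for a unitary connection that is trivial in these frames.

**Theorem 5.3.** *For each $\ell$ there is a smooth map $x\mapsto s_x\in X$, defined near $0\in\mathbb B$, such that $h_x=k_xe^{s_x}$ is a monopole metric on $\mathcal F_{x,1}$.*

*Proof.* For $k$-self-adjoint $s\in X$ put
$$\mathcal N(x,s)=e^{s/2}E(k_xe^s)e^{-s/2}.$$
We claim that $\mathcal N$ is a smooth map to the $k$-self-adjoint part of $Y$.

Near the singular points $\mathcal N$ is independent of $x$, and the claim follows from (3.4). On the end, (3.2) gives $\mathcal N(x,s^0)=\Delta s^0$. By Taylor's formula, $\mathcal N(x,s)-\mathcal N(x,s^0)$ is linear in the $2$-jet of $s^\perp$, with bounded coefficients that depend smoothly on $x$ and the $2$-jets of $s^0$ and $s^\perp$. This proves the claim.

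We have $\mathcal N(0,s_\circ)=0$. The derivative in $s$ at this point is
$$\operatorname{Ad}(e^{s_\circ/2})\circ\mathcal L\circ\Upsilon(\operatorname{ad}s_\circ).$$
The operators $\Upsilon(\operatorname{ad}s_\circ)^{\pm1}$ preserve $X$, since they fix $\mathfrak h$ up to exponentially small terms. They interchange $k$-self-adjoint and $h_\circ$-self-adjoint sections. By Proposition 5.2 the derivative is invertible, and the implicit function theorem applies. ∎

## 6. Difference connections from monopoles

### 6.1. The twistor family

We follow Mochizuki's construction [M], and give the estimates needed for a general group $G$. For $\mu\in\mathbb C$ put
$$L_1=D_{\bar w}-\frac\mu4D_t',\qquad L_2=D_t+\mu D_w,\qquad z=w-\mu t-\frac{\mu^2}4\bar w .$$
Then $[L_1,L_2]=\frac\mu4E(h)=0$, and both operators commute with $z$.

The operator $L_1$ is tangent to the plane
$$\Sigma=\{t=-\tfrac12\operatorname{Re}(\mu\bar w)\},$$
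on which $z=(1+|\mu|^2/4)w$. It makes the restriction of the bundle to $\Sigma$ holomorphic.

The combination $L_2+\bar\mu L_1$ equals $(1+|\mu|^2/4)(\nabla_V-\Phi)$, where $V$ is a real unit vector along the lines $z=\text{const}$. It commutes with $L_1$. So its parallel transport from $\Sigma$ to $\Sigma+(0,T)$ is holomorphic. Translating back by $T$ adds $\mu T$ to $z$. We obtain a difference connection with step $\mu T$.

Now let $T=1$, let $y=(\mu,x)$ be small, and take $h=h_x$. The lines through the singular points correspond to
$$z_j=a_j-\mu t_j-\tfrac14\mu^2\bar a_j .$$

**Lemma 6.1.** *On $V_\omega$, the transport multiplied by $\prod_j(z-z_j)^{\langle\lambda_j,\omega\rangle}$ is holomorphic on $\mathbb C$.*

*Proof.* By (3.4), the eigenvalues of $\Phi$ on $V_\omega$ near the $j$-th point are at most
$$\frac{\langle\lambda_j,\omega\rangle}{2r_j}+O(r_j^{-1/2}).$$
This bounds the derivative of $\log|v|$ along $V$ for a parallel vector $v$. Its integral along the line is $-\langle\lambda_j,\omega\rangle\log|z-z_j|+O(1)$. So the product in the statement is locally bounded. ∎

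### 6.2. Extension to infinity

Expand $\sigma(w^{-1}\cdot x)=\sigma_0+\sigma_1w^{-1}+\partial_w\tau$, where $\tau=O(w^{-1})$ is holomorphic. On the end of $\Sigma$ put
$$\psi=|w|^{\kappa+\mu\sigma_1^*/2}\exp\tfrac14\big(\mu\bar w\sigma_0^*-\bar\mu w\sigma_0+\mu\tau^*\big),\qquad\tilde v=u_0^{-1}\psi^{-1}v_{\rm un}.$$
Then
$$\partial_{\bar w}\log\psi=\frac\kappa{2\bar w}+\frac\mu4\sigma^* .$$
The term $\mu\bar w\sigma_0^*-\bar\mu w\sigma_0$ is anti-Hermitian. So $\psi^{\pm1}$ and their derivatives in $(w,y)$ grow at most polynomially.

The operator $D'_t$ of $h_x$ differs from that in (3.2) by $e^{-s_x}D'_te^{s_x}$. This term vanishes when $s_x^\perp=0$, so it decays exponentially. In the frame $\tilde v$ we therefore have
$$L_1|_\Sigma=\partial_{\bar w}-\mu B,$$
where $B$ and its derivatives of order at most $\ell$ in $(w,y)$ decay exponentially.

This operator extends across $z=\infty$. It defines a $G$-bundle on $\mathbb P^1$, framed by $\tilde v$. The sections meromorphic at $\infty$ are exactly those whose norm grows at most polynomially, as in [M].

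In the frame $v_{\rm un}$, the transport at large $|w|$ is a bounded element of $H$ up to an exponentially small error. The ratio of the values of $\psi$ at its two endpoints is bounded. Hence the transport and its inverse are bounded in the frame $\tilde v$, and the connection is regular at $\infty$.

We have thus defined a framed $(G,\mu)$-connection $\mathcal E(y)$.

### 6.3. Equivariant presentations

Give $\mu$ weight $1$. Let $\vartheta$ be the highest root, and put $q_y(z)=\prod_j(z-z_j)^{\langle\lambda_j,\vartheta\rangle}$. Let $\mathfrak m$ be the span of the $z^ne_\gamma$ with $0\le n<-\langle\nu,\gamma\rangle$. Its elements are nilpotent.

**Proposition 6.2.** *For small $y$, the connection $\mathcal E(y)$ has a presentation $(e^{\chi_y}z^{-\nu},\mathcal A_y)$ with $\chi_y\in\mathfrak m$ and with the following properties.*

1. *The matrix $q_y\mathcal A_y$ is a polynomial, of degree bounded in terms of $\lambda$ and $\nu$. Its coefficients and those of $\chi_y$ are $C^{\ell-1}$ functions of $y$.*
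2. *For $|R|=1$ we have $\chi_{R\cdot y}(Rz)=\chi_y(z)$ and $\mathcal A_{R\cdot y}(Rz)=R^\nu\mathcal A_y(z)R^{-\nu}$.*
3. *For $\mu=0$ we have $\chi_y=0$ and $\mathcal A_y=A_x$.*

*Proof.* Use the frame $v_0$ on the disc $|z|\le5$ of $\Sigma$, and the frame $\tilde v$ on the disc $|z|\ge3$. On each disc the holomorphic structure is $\bar\partial-b$. The form $b\in C^{0,1/2}$ depends on $y$ in a $C^{\ell-1}$ way and vanishes for $\mu=0$.

We solve $(\bar\partial f)f^{-1}=b$ by taking $\log f$ to be the Cauchy transform of a $\mathfrak g$-valued form, normalized to vanish at the center of the disc. The inverse function theorem gives a unique small solution, which depends smoothly on $b$. We obtain holomorphic frames on both discs. Their transition function $\Gamma_y$ satisfies
$$\Gamma_{(0,x)}=u_0^{-1}u(z^{-1}\cdot x)\,z^{-\nu}.\tag{6.1}$$

Consider the $\mathfrak g$-valued functions on $|z|=4$ with absolutely convergent Fourier series. This space is the direct sum of three closed subspaces: the span of the negative powers of $z$, the space $\mathfrak m$, and the span of the remaining monomials. Since $\Gamma_yz^\nu$ is close to $1$, the inverse function theorem gives a unique small factorization
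$$\Gamma_yz^\nu=e^{\chi_-}e^{\chi_y}e^{\chi_+}$$
with respect to this sum. The factors depend smoothly on $\Gamma_y$.

The function $\chi_-$ is holomorphic outside the circle and vanishes at $\infty$. The function $z^\nu\chi_+z^{-\nu}$ is holomorphic inside. Absorb their exponentials into the two frames. The new transition function $e^{\chi_y}z^{-\nu}$ is holomorphic on $\mathbb C^\times$. Hence the frames extend to $\mathbb C$ and to $\mathbb P^1\setminus0$. Let $\mathcal A_y$ be the connection matrix in the first of them.

By Lemma 6.1, $q_y\mathcal A_y$ is entire. Regularity at $\infty$ makes it a polynomial of bounded degree. For $|z|=2$ the transport avoids the singular points. By Theorem 5.3, the values of $q_y\mathcal A_y$ on this circle are $C^{\ell-1}$ in $y$. This proves (1).

For (2), apply the rotation (3.3) together with $\mu\mapsto R\mu$. By Lemma 3.2 it takes monopole to monopole. It preserves $\Sigma$, $\psi$ and $\tilde v$, and it multiplies $z$ by $R$. Both applications of the inverse function theorem are equivariant, by uniqueness.

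For (3), note that $\Gamma_{(0,x)}z^\nu$ is holomorphic at $\infty$ with value $1$, by (6.1). So $\chi_y=\chi_+=0$, and $\mathcal A_y$ is the holonomy of $D_t$ in the frame $v_0$. ∎

## 7. The conformal limit

### 7.1. Limits of equivariant functions

**Lemma 7.1.** *Let $\mathbb C^\times$ act on $\mathbb C^n$ with positive weights. Let $F$ be a function of class $C^{\max(d,0)+2}$ near $0$ such that $F(R\cdot y)=R^dF(y)$ for $|R|=1$. Then there is a holomorphic polynomial $F^{\lim}$ of weight $d$ such that, as $R\to0^+$,*
$$R^{-d}F(R\cdot y)=F^{\lim}(y)+O(R^2)$$
*locally uniformly in $y$. If $d<0$, then $F^{\lim}=0$.*

*Proof.* Write $|I|$ for the weight of $y^I$. By equivariance, the Taylor polynomial of $F$ contains only monomials $y^I\bar y^J$ with $|I|-|J|=d$. The rescaling multiplies such a monomial by $R^{|I|+|J|-d}=R^{2|J|}$. The Taylor remainder contributes $O(R^2)$. ∎

### 7.2. The Hitchin section converges to opers

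Let $\mathcal E_T(\hbar,x)$ be the framed $(G,\hbar)$-connection attached to the monopole on $\mathcal F_{x,T}$ at the twistor parameter $\mu=\hbar/T$. Its extension to $\infty$ is that of Section 6.2, transported by (3.3) with $R=1/T$.

**Theorem 7.2.** *Let $G$, $\lambda_j$, $t_j$ and $Z$ be as in Section 2.1. Let $\kappa$ be stable, for example $\kappa=0$. The following statements hold uniformly for $(\hbar,x)$ in compact subsets of $\mathbb C\times\mathbb B$.*

1. *For large $T$, the bundle $\mathcal F_{x,T}$ has a monopole metric, and the monopole $(\nabla,\Phi)$ is unique.*
2. *As $T\to\infty$, the connection $\mathcal E_T(\hbar,x)$ converges to an oper $\mathrm{Op}_\hbar(\tilde x)$, with error $O(T^{-2})$.*
3. *The point $\tilde x$ is given by*
$$\tilde a_j=a_j-\hbar t_j,\qquad\tilde P_{i,n}=P_{i,n}+\hbar\,F_{i,n}(\hbar,x),$$
*where $F_{i,n}$ is a homogeneous polynomial of weight $n-1$.*

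*Consequently, for every $\hbar$ and $a$, the conformal limit is a polynomial isomorphism from the Hitchin section with singularities $a_j$ onto the space of $(G,\hbar)$-opers with singularities $a_j-\hbar t_j$.*

*Proof.* Put $R=1/T$ and $y=(\hbar,x)$. Then $R\cdot y\to0$. Statement (1) follows from (3.3), Theorem 5.3 and Lemma 3.2.

By (3.3) and Proposition 6.2, the connection $\mathcal E_T(\hbar,x)$ has the presentation
$$\Gamma_T(z)=e^{\chi_{R\cdot y}(Rz)}z^{-\nu},\qquad A_T(z)=R^{-\nu}\mathcal A_{R\cdot y}(Rz)R^\nu .$$
The matrix $A_T$ has the monic denominator $R^{-\deg q_y}q_{R\cdot y}(Rz)$, whose roots are $a_j-\hbar t_j-\frac14R^2\hbar^2\bar a_j$.

Consider the coefficients of the numerator of $A_T$ and of $\chi_{R\cdot y}(Rz)$, in a weight basis. By Proposition 6.2(2), each has the form $R^{-d}F(R\cdot y)$, where $F$ has weight $d$ under rotations. The weights $d$ are bounded independently of $\ell$. We choose $\ell$ large enough for Lemma 7.1 to apply to all these functions.

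The coefficient of $z^n$ in $\chi_y$ has weight $-n\le0$ and vanishes at $y=0$. Hence $\Gamma_T=z^{-\nu}+O(R^2)$.

Likewise $A_T$ converges, with error $O(R^2)$, to some $A_y^{\lim}\in G(z)$. The numerator and denominator of $A_y^{\lim}$ are polynomial in $(z,y)$. Homogeneity and Proposition 6.2(3) give
$$A^{\lim}_{R\cdot y}(Rz)=R^\nu A_y^{\lim}(z)R^{-\nu}\quad(R\in\mathbb C^\times),\qquad A^{\lim}_{(0,x)}=A_x .$$

We check that $(\tilde a,A_y^{\lim})\in\mathcal C$. Condition (C1) holds because
$$z^{-\nu}A_y^{\lim}(z)z^\nu=A^{\lim}_{z^{-1}\cdot y}(1)\to A_0(1)=S(p).$$
Condition (C2) follows from Lemma 6.1 by passing to the limit, using the maximum principle on large circles.

Proposition 2.5 now gives unique $g\in U_\nu$ and $\tilde x\in\mathbb B$ with
$$A_y^{\lim}(z)=g(z+\hbar)A_{\tilde x}(z)g(z)^{-1}.$$
Changing the two frames by the $T$-independent elements $g$ and $z^{-\nu}gz^\nu$ proves (2).

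The same proposition shows that $\tilde x$ is an equivariant polynomial function of $(\hbar,x)$, and that $\tilde x=x$ for $\hbar=0$. This is (3).

Finally, $F_{i,n}$ involves only coordinates of weight less than $n$. The map $P\mapsto\tilde P$ is therefore unitriangular and has a polynomial inverse. ∎
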